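# The Complexity of Contracting with a Learning Agent: Half Is Free, More Is Hard

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal offers a sequence of contracts to an agent who runs a mean-based no-regret algorithm. Guruganesh et al. (2024) solved her problem for linear contracts and asked for the form and computational complexity of an optimal unrestricted contract. We determine the approximability of this problem exactly.

Handing over the whole reward until a uniformly random time, and then stopping, earns half of the first-best welfare in every instance. Conversely, it is NP-hard to distinguish instances where the principal can keep a $1-\varepsilon$ share from those where she cannot keep more than $1/2+\varepsilon$. The approximation threshold is therefore $2$. When no action has negative welfare it is $1+\ln 2$, and we find the exact threshold for every intermediate case. Contracts with two phases attain all these ratios. Improving on them can require $\Omega(n)$ phases for an agent with $n$ actions, even with four outcomes.

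## 1 Introduction

Contract theory usually assumes that the agent best responds to the contract in front of him. A learning agent responds to the contracts he has already seen. The principal can therefore overpay at first and collect later, while the agent's habits outlast her payments.

> *How much of the welfare can the principal keep?*

Guruganesh et al. [GKS+24] introduced this problem for *mean-based* learners, a class that includes Hedge. Among linear contracts, which pay a share of the reward, they proved that a *free-fall* contract is optimal: offer one contract for a while, then pay nothing. They also showed that free fall can be suboptimal when the payments on different outcomes vary independently. Their first open question concerns this general case.

> *What does an optimal unrestricted dynamic contract look like, and how hard is it to compute?*

We show that the problem is NP-hard, identify the best ratio achievable in polynomial time, and prove that free fall attains it.

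### 1.1 Our contributions

Let $W$ be the largest welfare of an action, called the first-best welfare. An instance has *waste* $\beta\ge0$ if the smallest welfare of an action is $-\beta W$. Our results are governed by

$$
\kappa(\beta):=1+(2\beta+1)\ln\Bigl(1+\frac1{2\beta+1}\Bigr),
$$

which increases from $\kappa(0)=1+\ln2$ to the limit $2$.

**More is hard.** For every rational $\beta\geq 0$, it is NP-hard to distinguish optimal profit at least $(\kappa(\beta)/2-\varepsilon)W$ from optimal profit at most $(1/2+\varepsilon)W$ (Theorem 1). A free-fall contract achieves the first bound. The second holds for all adaptive principals. Against Hedge, the gap already appears at polynomial horizons.

**Half is free.** A linear free-fall contract with a uniformly random stopping time has expected value exactly $W/2$ (Theorem 2). It needs no knowledge of the agent's costs or outcome distributions. It therefore also fixes the approximation threshold for agents with hidden types, another setting left open in [GKS+24]. Static linear contracts, in contrast, can be limited to $O(W/n)$ [DRT19].

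**Free fall is best possible.** A free-fall contract within a factor $\kappa(\beta)$ of the optimum is computable in polynomial time (Theorem 3). Even with unlimited computation, a better ratio can require $\Omega(n)$ phases. An exact optimum always exists with fewer than $2^n$ phases (Theorem 4).

**Technical challenges: extraction and accounting.** The reduction builds on the main idea of Su and Vlatakis-Gkaragkounis [SV26]. Cumulative counts never decrease, so alarm actions can force every profitable trajectory to reveal an independent set.

Their construction chooses the two payoff matrices independently. In a contract every payment is a transfer, and the principal can always align incentives by sharing her reward. A tight ratio also leaves no room for the constant factors lost in their analysis. We treat reward sharing as a change of clock, and we bound profit by a potential built from the principal's own trajectory.

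### 1.2 Related work

| Work | Setting | Guarantee |
|---|---|---|
| [ADR25], [SV26] | Bimatrix games; Hedge or mean-based learner | Additive $\Omega(T)$ hardness |
| [Ove26] | Rank-one games; replicator dynamics | Constant additive hardness |
| [GKS+24] | Linear contracts, or scalings of one contract | Free fall is optimal |
| [GKS+24] | General contracts | Free fall can be suboptimal |
| **This work** | **General contracts** | **Ratio $\kappa(\beta)$, with matching hardness** |

Mean-based learners were defined in [BMSW18]. The continuous-time view of steering them comes from [DSS19] and was adapted to contracts in [GKS+24]. Lin and Chen [LC25] compare learning agents with the static benchmark in general principal–agent problems.

Overman [Ove26] also splits reward into a welfare integral and an endpoint term. His hardness relies on the smoothness of the learner's response and holds for constant strategies. In our long-run setting, the best constant contract is found by linear programming, so that source of hardness is absent.

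**Organization.** Section 2 sets up the model. Section 3 gives the reduction, Section 4 the algorithms and phase bounds, and Section 5 the limits of the results. The appendices contain the remaining proofs.

## 2 Preliminaries

### 2.1 Contract model and benchmarks

There are $n$ actions and $m$ outcomes, with reward vector $r\in\mathbb R_{\ge0}^m$. Action $a$ has cost $c_a\ge0$ and outcome distribution $F_a$. A *null action* costs nothing and always yields a *null outcome* of reward zero.

A contract is a vector $p\in[0,B]^m$. The cap $B\ge1$ is part of the input and is at least every reward and cost. Input data are rational. Write

$$
u(p,a):=F_a\cdot p-c_a,\qquad U(p):=\max_a u(p,a),\qquad w_a:=u(r,a),\qquad W:=U(r).
$$

The function $U$ is convex, nondecreasing and nonnegative, and $U(0)=0$. We assume $W>0$. The waste is $\beta:=-\min_a w_a/W$.

In each round $t=0,\dots,T-1$, the principal offers $p_t$ and the agent plays $a_t$. Her *profit* is $\mathbb E\sum_tF_{a_t}\cdot(r-p_t)$. An adaptive principal may base $p_t$ on the whole history. A *schedule* is fixed in advance.

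For the long run, rescale time to $[0,1]$. A *path* is a continuous piecewise-linear map $q:[0,1]\to\mathbb R^m$ with $q(0)=0$ and slopes in $[0,B]^m$. It records cumulative payments, and its linear pieces are its *phases*. A *free-fall* path has the form $q(x)=\min\{x,\tau\}\,p$.

The *score* of action $a$ at time $x$ is $S_x(a):=F_a\cdot q(x)-c_ax$. A *leader* is an action of maximum score. Let $w_q(x)$ be the largest welfare of a leader, and set

$$
\operatorname{Val}(q):=\int_0^1w_q(x)\,dx-U(q(1)),\qquad \mathrm{OPT}:=\sup_q\operatorname{Val}(q).
$$

Thus value is welfare minus the agent's final rent, and $\mathrm{OPT}\le W$. The value of an explicit rational path is computable in polynomial time, by taking the upper envelope of $n$ lines in each phase.

### 2.2 Learner models

Let $\sigma_t(a):=\sum_{t'<t}u(p_{t'},a)$, and let $\gamma_T\to0$.

- A learner is *mean-based* if it plays $a$ with probability at most $\gamma_T$ whenever $\sigma_t(a)<\max_b\sigma_t(b)-\gamma_TT$.
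- It is *no-regret* if $\mathbb E[\max_a\sigma_T(a)-\sum_tu(p_t,a_t)]\le\gamma_TT$ against every principal.
- Its rate is *polynomial* if $\gamma_T\le(nB)^CT^{-1/C}$ for a constant $C$.

Hedge with the usual step size has all three properties.

The next proposition is a quantitative form of the continuous-time reduction in [GKS+24]. As in [DRT21], we break ties by mixing in a small share of the reward. For $\eta\in(0,1)$, put $q^\eta(x):=(1-\eta)q(x)+\eta xr$.

**Proposition 1 (Transfer).** *Suppose $\delta:=\gamma_T+2B/T\le1$. The following hold with absolute implied constants.*

*(a) If $q$ has $k$ phases, the schedule $p_t=T\bigl(q^\eta(\frac{t+1}T)-q^\eta(\frac tT)\bigr)$ earns at least*
$$\operatorname{Val}(q)-\eta W-O\bigl((n+k)B\sqrt\delta/\eta\bigr)$$
*per round against every mean-based learner.*

*(b) For an adaptive principal, let $\hat q$ be the random path with slope $p_t$ on $[\frac tT,\frac{t+1}T]$. Against a mean-based no-regret learner, her profit per round is at most*
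$$\mathbb E\operatorname{Val}(\hat q^{\,\eta})+\eta W+O\bigl(nB\sqrt\delta/\eta\bigr).$$

Hence $\mathrm{OPT}$ is the optimal long-run profit per round against each mean-based no-regret learner. It is also the best guarantee against the worst mean-based learner, which is the benchmark of [GKS+24].

## 3 Hardness: no efficient way past one half

### 3.1 Main result

> **Theorem 1.** *Fix rational $\beta\ge0$ and $\varepsilon\in(0,1/8]$. Given an instance with $W=1$ and waste $\beta$, it is NP-hard to distinguish the following cases.*
>
> *YES: some free-fall path has value at least $\kappa(\beta)/2-3\varepsilon$.*
>
> *NO: every path has value at most $1/2+3\varepsilon$.*

**Corollary 1.** *Fix $1\le\kappa'<\kappa(\beta)$ and assume $\mathsf P\ne\mathsf{NP}$. On instances of waste $\beta$:*

*(i) No polynomial-time algorithm approximates $\mathrm{OPT}$ within a factor $\kappa'$, or finds a path of value at least $\mathrm{OPT}/\kappa'$.*

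*(ii) Fix a mean-based no-regret learner with polynomial rate, and let $\mathrm{OPT}_T$ be the optimal $T$-round profit against it. For no constant $C$ can an algorithm running in time polynomial in $T$ and the input length always return a schedule of profit at least $\mathrm{OPT}_T/\kappa'-(nB)^CT^{1-1/C}$.*

*Without a bound on the waste, both statements hold for every $\kappa'<2$.*

**Remark 1 (Scope of the instances).** Costs and rewards are polynomially bounded, and the gap holds for every admissible cap $B$. The instances also meet the nondegeneracy assumptions of [GKS+24]: costs are distinct, costlier actions have larger expected rewards, and each action is the unique best response to some contract.

### 3.2 Source problem: one vertex from each clique

A $(K,\ell)$-*co-partite graph* has vertex set $[K]\times[\ell]$, and each set $\{k\}\times[\ell]$ is a clique. Write $\operatorname{IS}(G)$ for its independence number and $N(v)$ for the neighbors of $v$. We start from the same problem as [SV26].

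**Fact ([DS05, Theorem 2.1], with $h=2$).** *For every $\varepsilon>0$ there is an $\ell$ such that, given a $(K,\ell)$-co-partite graph $G$, it is NP-hard to distinguish $\operatorname{IS}(G)=K$ from $\operatorname{IS}(G)\le\varepsilon K$.*

By taking disjoint copies, we may assume $K\ge1/\varepsilon$.

### 3.3 The instance: lift the agent, then let him fall

The agent's actions form a staircase. The principal can lift him to the top by paying for worthless *signal* outcomes. To recover those payments, she must let him fall through every stage. In each stage he plays either a productive *harvest action* or a wasteful *alarm*.

We first describe a general staircase, which Section 4.3 reuses. Fix an integer $K\ge1/\varepsilon$ and a nonempty finite set $V$ of signals. Set

$$
s:=\beta+\tfrac12,\qquad \lambda:=1+\frac1{2s},\qquad \Delta:=\frac1{2sK},\qquad z_j:=1+j\Delta\ \ (j\in\mathbb Z),\qquad \rho:=\frac\Delta{20}.
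$$

Then $z_K=\lambda\le2$, $\Delta\le\varepsilon$, and $\kappa(\beta)=1+2s\ln\lambda$. For a precision $\xi\in(0,\rho]$, put

$$
H:=\Bigl\lceil\frac{2(\beta+2)}{\varepsilon\xi}\Bigr\rceil,\qquad D:=8H(K+2)|V|,
$$

and take any $B\ge D$. The outcomes are the null outcome, a *success* outcome of reward $D$, and the signals, which have reward zero.

Stage $0$ contains the null action and a *cheap action* $f$. Stage $K+1$ contains the *top action*. Each stage $k\in[K]$ contains at least one harvest action and at least one alarm.

Every action has a *tilt* $\psi_a(Y,\theta)$, a linear form on $\mathbb R^V\times\mathbb R$ with coefficients in $[-1,1]$. Tilts vanish in stages $0$ and $K+1$. With $Z:=\sum_vY_v$, define for an action $a$ in stage $k$

$$
\Lambda_a(Y,\theta):=\sum_{j=0}^{k-1}(Z-z_j\theta)+\rho\,\psi_a(Y,\theta)=:\sum_vL_{a,v}Y_v-L_{a,0}\,\theta .
$$

In stage $0$ this form is zero. In the other stages, $0<L_{a,v}\le K+2$ and $\frac12\le L_{a,0}\le2K+3$. Costs and welfares are as follows.

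| Action | Cost $c_a$ | Welfare $w_a$ |
|---|---|---|
| null | $0$ | $0$ |
| cheap action $f$ | $\varepsilon$ | $1/2-\varepsilon$ |
| harvest action in stage $k$ | $HL_{a,0}$ | $1/2+k/(2K)$ |
| alarm | $HL_{a,0}$ | $-\beta$ |
| top | $HL_{a,0}$ | $1$ |

Set $F_a(\text{success}):=(c_a+w_a)/D$ and $F_a(v):=4HL_{a,v}/D$, and put the remaining mass on the null outcome. These numbers are nonnegative because $H/2\ge\beta$. They sum to at most one by the choice of $D$. The instance has $W=1$ and waste $\beta$.

For a path $q$, define

$$
A:=\frac{q_{\text{success}}}D,\qquad Y_v:=\frac{4q_v}D,\qquad Q:=q_{\text{null}},\qquad \theta(x):=x-A(x).
$$

The functions $A$, $Y_v$ and $Q$ are nondecreasing, and any slope in $[0,4]$ is feasible for $Y_v$. Substitution gives

$$
\begin{aligned}
S_x(a)&=H\Lambda_a(Y,\theta)+w_aA+F_a(\text{null})\,Q\qquad(a\ne f),\\
S_x(f)&=A/2-\varepsilon x+F_f(\text{null})\,Q .
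\end{aligned}\tag{$\star$}
$$

Sharing the reward thus turns back the clock $\theta$, at the price of raising the cheap action's score.

When $\theta>0$, write $y:=Y/\theta$ and $z:=\sum_vy_v$. Call $a$ *near-leading* at $y$ if $\Lambda_a(y,1)\ge\max_b\Lambda_b(y,1)-\xi$. Define

$$
J_0:=(-\infty,1+\tfrac\Delta2),\qquad J_k:=(z_{k-1}-\tfrac\Delta2,\ z_k+\tfrac\Delta2)\ \ (k\in[K]),\qquad J_{K+1}:=(\lambda-\tfrac\Delta2,\infty).
$$

**Lemma 1 (Localization).** *If an action in stage $k$ is near-leading at $y\ge0$, then $z\in J_k$.*

**Encoding the graph.** Let $V$ be the vertex set of $G$, and set $\Gamma:=25K/\varepsilon$ and $\xi:=\rho/(8K\ell\Gamma)$. Stage $k$ has one alarm $d_k$, with zero tilt. For each vertex $v=(k,i)$, it has a harvest action $h_v$ with

$$
\psi_{h_v}(Y,\theta):=\frac{Y_v-\mu_v\theta}\Gamma-\sum_{v'\in N(v)}Y_{v'},\qquad \mu_v:=\frac{1+i/\ell}{4K}.
$$

So $h_v$ beats the alarm when $v$ has been paid and its neighbors have received almost nothing.

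### 3.4 Completeness: falling along an independent set

**Proposition 2 (Descent).** *In any staircase, suppose a path pays only on signals and satisfies*
$$\min\{\lambda x,\,1-2\varepsilon\}\le Z(x)\le1-\varepsilon\qquad\text{for all }x.$$
*If no alarm is a leader at any time $x>0$, its value is at least $\kappa(\beta)/2-3\varepsilon$.*

Suppose $G$ has an independent set $I$ of size $K$. Take the free-fall path with $Y_v(x)=\min\{\lambda x,1-2\varepsilon\}/K$ for $v\in I$ and no other payments.

If $d_k$ were a leader, then $(\star)$ and Lemma 1 would give $z>1/2$. The vertex $v\in I$ in clique $k$ would then have $y_v=z/K>\mu_v$. Its neighbors are unpaid, so $h_v$ would strictly beat $d_k$. Hence no alarm leads, and Proposition 2 applies.

### 3.5 Soundness: reading an independent set from payments

Call a time $x$ *active* if $\theta(x)\ge\varepsilon$. Let $\mathcal G(q)\subseteq[K]$ be the set of stages in which some harvest action is near-leading at $y(x)$ for some active $x$.

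**Proposition 3 (Soundness).** *In any staircase, every path satisfies*
$$\operatorname{Val}(q)\le\frac12+2\varepsilon+\frac{|\mathcal G(q)|}K.$$

The proof charges all welfare above $1/2$ to a potential. The principal can lower this potential only by spending time on alarms. What remains at the end is paid as rent through the cheap action.

In the graph instance, let $I(q)$ be the set of vertices $v$ for which, at some time,

$$
Y_v\ \ge\ \frac\varepsilon{8K}\ >\ Y_{v'}\qquad\text{for all }v'\in N(v).
$$

**Lemma 2 (Extraction).** *The set $I(q)$ is independent, and $|\mathcal G(q)|\le|I(q)|$.*

*Proof.* Suppose adjacent vertices $v,v'$ qualify at times $x\le x'$. Then $Y_v(x')\ge Y_v(x)\ge\varepsilon/(8K)$, which contradicts the condition for $v'$. So $I(q)$ is independent.

Now let $h_v$ be near-leading at an active time. Comparing it with the alarm in its stage gives

$$
y_v-\Gamma\sum_{v'\in N(v)}y_{v'}\ \ge\ \mu_v-\frac{\Gamma\xi}\rho\ \ge\ \frac1{8K}.
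$$

Lemma 1 gives $y_v\le z<3$, so each neighbor has $y_{v'}<3/\Gamma$. Since $\varepsilon\le\theta\le1$, we get $Y_v\ge\varepsilon/(8K)$ and $Y_{v'}<3\varepsilon/(25K)<\varepsilon/(8K)$. Thus $v\in I(q)$. Different stages give different vertices. ∎

### 3.6 Instance size and hardness transfer

*Proof of Theorem 1.* For fixed $\beta,\varepsilon,\ell$, we have $H=O(K^3)$ and $D=O(K^5)$, so the construction takes polynomial time. If $\operatorname{IS}(G)=K$, Section 3.4 gives the YES case. If $\operatorname{IS}(G)\le\varepsilon K$, Lemma 2 and Proposition 3 bound the value of every path by $1/2+3\varepsilon$. ∎

## 4 Algorithms: free fall reaches the threshold

### 4.1 A random stop earns half the welfare

Let $q_\tau(x):=\min\{x,\tau\}\,r$. This path gives the agent the entire reward until time $\tau$.

> **Theorem 2.** *In every instance, $\int_0^1\operatorname{Val}(q_\tau)\,d\tau=W/2$. A maximizing $\tau$ is computable in polynomial time.*

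*Proof.* Let $\varphi(\alpha):=U(\alpha r)$, and let $R$ be its right derivative. Fix $\tau>0$. During $(0,\tau]$, every leader has welfare $W$.

For $x\ge\tau$, the maximum score is $M(x)=x\varphi(\tau/x)$, so $M(\tau)=\tau W$. At all but finitely many such $x$, every leader has expected reward $R(\tau/x)$ and cost $-M'(x)$. Therefore

$$
\operatorname{Val}(q_\tau)=\tau W+\int_\tau^1\bigl(R(\tau/x)+M'(x)\bigr)\,dx-M(1)=\int_\tau^1R(\tau/x)\,dx .
$$

The last expression is also correct for $\tau=0$, since the best zero-cost action has welfare $R(0)$. Exchanging the integrals and substituting $\tau=\alpha x$ gives

$$
\int_0^1\operatorname{Val}(q_\tau)\,d\tau=\int_0^1x\,dx\int_0^1R(\alpha)\,d\alpha=\frac{\varphi(1)-\varphi(0)}2=\frac W2 .
$$

On $[0,1)$, the function $R$ is a nonnegative combination of at most $n$ steps $\mathbf 1\{\alpha\ge\alpha_j\}$. Such a step contributes $\min\{1,\tau/\alpha_j\}-\tau$ to the value, or $1-\tau$ if $\alpha_j=0$. The value is therefore continuous and piecewise linear in $\tau$, and it suffices to test $0$, $1$ and the $\alpha_j$. ∎

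**Corollary 2 (Hidden types).** *Suppose the agent's actions, costs and distributions are drawn from a prior, with common outcomes and rewards. The path $q_\tau$ with uniform $\tau$ is a $2$-approximation in expectation, and it does not depend on the prior. No smaller constant is achievable in polynomial time unless $\mathsf P=\mathsf{NP}$, even when the prior is known.*

*Proof.* Apply Theorem 2 to each type. Even a principal who knows the type earns at most its first-best welfare. Corollary 1 gives hardness with a single type. ∎

### 4.2 A linear program closes the gap

> **Theorem 3.** *Given an instance of waste $\beta$, one can compute in polynomial time a free-fall path of value at least $\mathrm{OPT}/\kappa(\beta)$.*

*Proof.* For each action $a$, solve the following linear program in $(\tau,P,\bar u)$:

$$
\begin{aligned}
\max\quad&\tau w_a-(1-\tau)\beta W-\bar u\\
\text{s.t.}\quad&0\le\tau\le1,\qquad P\in[0,\tau B]^m,\\
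&F_a\cdot P-c_a\tau\ \ge\ F_b\cdot P-c_b\tau,\qquad \bar u\ \ge\ F_b\cdot P-c_b\qquad\text{for all }b.
\end{aligned}
$$

Let $L^\star$ be the maximum of these $n$ optima and $W/2$.

A solution with $\tau=0$ has nonpositive objective. A solution with $\tau>0$ gives the free-fall path $\min\{x/\tau,1\}P$. On this path $a$ leads until time $\tau$, the welfare afterwards is at least $-\beta W$, and the rent is at most $\bar u$. Together with Theorem 2, this yields a free-fall path of value at least $L^\star$.

Now let $q$ be any path, and put $\bar u:=U(q(1))\ge0$. Since $U$ is nondecreasing, $(x,q(x),\bar u)$ is feasible for the program of any leader at time $x$. With $\omega:=L^\star+\bar u+\beta W$ and $M:=(1+\beta)W$, it follows that

$$
w_q(x)+\beta W\le\min\{M,\ \omega/x\}.
$$

The right side integrates to at most $\omega+\omega\ln^+(M/\omega)$, where $\ln^+:=\max\{\ln,0\}$. Hence

$$
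\operatorname{Val}(q)\le L^\star+\omega\ln^+(M/\omega).
$$

The last term is nonincreasing for $\omega\ge M/e$, and $\omega\ge(\beta+\frac12)W\ge M/2$. Therefore

$$
\operatorname{Val}(q)\le L^\star+\bigl(\beta+\tfrac12\bigr)W\ln\frac{\beta+1}{\beta+\frac12}=L^\star+\bigl(\kappa(\beta)-1\bigr)\frac W2\le\kappa(\beta)L^\star.\qquad\blacksquare
$$

### 4.3 Doing better takes many phases

> **Theorem 4.** *(a) Every instance has an optimal path with at most $2^n-1$ phases. For fixed $n$, such a path is computable in polynomial time.*
>
> *(b) Fix rational $\beta\ge0$ and $\varepsilon\in(0,1/8]$. For every integer $K\ge1/\varepsilon$, there is an instance with four outcomes, $3K+3$ actions, $W=1$ and waste $\beta$ such that $\mathrm{OPT}\ge\kappa(\beta)/2-3\varepsilon$, while every path with at most $\varepsilon K/14$ phases has value at most $1/2+3\varepsilon$.*

**Proof idea.** For (a), two visits to the same action can be merged unless a better action occurs between them. For (b), we place the harvest regions along an exponential curve, so that one phase meets only constantly many of them. Appendix C gives both proofs.

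By Theorems 3 and 4(b), the worst-case ratio between the optimum and the best free-fall contract is exactly $\kappa(\beta)$. This needs no complexity assumption.

## 5 Discussion

The algorithm and the reduction meet at the same welfare profile. The linear program shows that welfare at time $x$ lies below a hyperbola. The staircase follows that hyperbola, so holding the agent at any one stage and then falling through alarms earns about $1/2$. Earning more requires harvesting many stages, and the cumulative payments record which ones were used.

The hardness is a worst-case statement. Its instances have many outcomes, and their costs are polynomially larger than their welfare. Our achievable profits hold against every mean-based learner, up to the small tie-breaking bonus of Proposition 1. Our upper bounds on profit also use the learner's regret guarantee.

**AI disclosure.** This paper was written by an AI system (Claude). Its proofs have not been independently refereed.

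## Proof roadmap

Appendix A connects paths to learners. Appendix B proves the three staircase estimates and then Corollary 1 and Remark 1. Appendix C proves the phase bounds, applying the same estimates to a second staircase.

## A Omitted proofs for Section 2

*Proof of Proposition 1.* Under $q^\eta$, the score of $a$ is $(1-\eta)S_x(a)+\eta xw_a$. Suppose that at time $x$, action $a$ trails the leader by at most $\delta_1$ under $q$, and action $b$ trails the leader by at most $\delta_2$ under $q^\eta$. Then

$$
\eta x(w_a-w_b)\le(1-\eta)\bigl(S_x(b)-S_x(a)\bigr)+\delta_2\le\delta_1+\delta_2.\tag{1}
$$

Convexity and $U\ge0$ also give

$$
U(q^\eta(1))\le U(q(1))+\eta W.\tag{2}
$$

Call round $t$ *regular* if $\sigma_t(a_t)\ge\max_b\sigma_t(b)-\gamma_TT$. In expectation, at most $n\delta T$ rounds are irregular. Scores are $B$-Lipschitz in $x$. So in a regular round, $a_t$ trails the leader of the played path by at most $\delta$ throughout $[\frac tT,\frac{t+1}T]$.

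We use (1) in regular rounds at times $x\ge\sqrt\delta$. Elsewhere we bound welfare differences by $2B$. The resulting error is at most

$$
\mathcal E:=\sqrt\delta/\eta+2B\sqrt\delta+2nB\delta .
$$

In both parts, profit equals welfare minus the agent's utility.

**Part (b).** Apply (1) with $q=\hat q$, $a=a_t$ and $\delta_2=0$. This gives

$$
\frac1T\,\mathbb E\sum_tw_{a_t}\le\mathbb E\int_0^1w_{\hat q^{\,\eta}}(x)\,dx+\mathcal E .
$$

By the regret bound, the agent's expected utility per round is at least $\mathbb E\,U(\hat q(1))-\delta$. Subtracting and using (2) proves (b).

**Part (a).** Apply (1) with $b=a_t$ and $\delta_1=0$. The expected welfare per round is then at least $\int_0^1w_q-\mathcal E$. It remains to bound the agent's utility from above.

The schedule consists of at most $2k$ blocks of constant contracts. Consider a block $[t_1,t_2)$ with contract $p$, and define for all $t\ge t_1$

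$$
M(t):=\max_a\bigl(\sigma_{t_1}(a)+(t-t_1)u(p,a)\bigr).
$$

This function is $B$-Lipschitz and equals $\max_a\sigma_t(a)$ for $t_1\le t\le t_2$. Let $h:=\lceil\sqrt\delta\,T\rceil$. In a regular round, $M(t+h)\ge M(t)-\delta T+h\,u(p,a_t)$, so

$$
u(p,a_t)\le\frac{M(t+h)-M(t)}h+\sqrt\delta .
$$

In an irregular round, the same bound holds with $2B$ in place of $\sqrt\delta$. Over the block, the difference quotients sum to

$$
\frac1h\sum_{j=0}^{h-1}\bigl(M(t_2+j)-M(t_1+j)\bigr)\le M(t_2)-M(t_1)+B\sqrt\delta\,T .
$$

Summing over blocks, the agent's expected utility per round is at most $U(q^\eta(1))+(2kB+1)\sqrt\delta+2nB\delta$. Now (2) proves (a). ∎

## B Omitted proofs for Section 3

Throughout this appendix, let $\bar g(z):=\min\{\frac12,\ s\max\{z-1,0\}\}$. This function rises from $0$ to $\frac12$ on $[1,\lambda]$. A harvest action in stage $k$ has welfare $\frac12+\bar g(z_k)$.

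### B.1 Proof of Lemma 1

Every tilt satisfies $|\psi_b(y,1)|\le z+1$. If $k\le K$, comparison with any action in stage $k+1$ gives

$$
z-z_k\le2\rho(z+1)+\xi\le\rho(2z+3).
$$

Since $z_k\le2$ and $\rho\le1/20$, this forces $z<3$. Hence $z-z_k<9\rho<\Delta/2$.

If $k\ge1$, comparison with stage $k-1$ gives $z_{k-1}-z\le\rho(2z+3)$. Either $z\ge z_{k-1}$, or $z<2$ and so $z_{k-1}-z<7\rho<\Delta/2$. ∎

### B.2 Proof of Proposition 2

Here $A=Q=0$ and $\theta=x$. By $(\star)$, the cheap action never leads for $x>0$, and every leader maximizes $\Lambda_a(y,1)$. So Lemma 1 applies to all leaders.

At time $1$ we have $z\le1-\varepsilon\le1-\Delta$. Only stage $0$ can lead there, so $U(q(1))=0$.

Put $X:=1-2\varepsilon$. For $0<x\le X/(1+\Delta/2)$, we have $z\ge\min\{\lambda,X/x\}\ge1+\Delta/2$. Each leader is therefore the top action or a harvest action. A harvest action in stage $k$ leads only if $z<z_k+\Delta/2$. In both cases,

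$$
w_q(x)\ge\frac12+\bar g(z)-\frac{s\Delta}2\ge\frac12+\bar g(X/x)-\frac1{4K}.
$$

At later times $w_q\ge0$, because no alarm leads. Using $s(\lambda-1)=\frac12$, we compute

$$
\int_0^1\bar g(1/x)\,dx=\frac1{2\lambda}+s\int_{1/\lambda}^1\Bigl(\frac1x-1\Bigr)dx=s\ln\lambda .
$$

Hence $\int_0^X\bigl(\frac12+\bar g(X/x)\bigr)dx=X\kappa(\beta)/2$. This integrand is at most $1$, and the interval from $X/(1+\Delta/2)$ to $X$ has length at most $\Delta/2$. Since $\kappa(\beta)\le2$,

$$
\operatorname{Val}(q)\ge\frac{X\kappa(\beta)}2-\frac\Delta2-\frac1{4K}\ge\frac{\kappa(\beta)}2-3\varepsilon.\qquad\blacksquare
$$

### B.3 Proof of Proposition 3

If $U(q(1))>1$, the value is negative and we are done. So assume $U(q(1))\le1$. The null action has score $Q$, so $Q\le1$ at all times.

**Leaders are near-leading.** At an active time $A\le1$, so $(\star)$ gives

$$
|S_x(a)-H\theta\Lambda_a(y,1)|\le\beta+2\qquad\text{for every }a.\tag{3}
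$$

Since $H\theta\xi\ge2(\beta+2)$, every leader at an active time is near-leading.

If time $1$ is active, then (3) and $U(q(1))\le1$ give $\Lambda_a(y(1),1)\le\xi$ for all $a$. The null action is then near-leading, and Lemma 1 gives

$$
z(1)\in J_0.\tag{4}
$$

**A flattened profile.** Let $E$ be the union of $J_0$, $J_{K+1}$, and the intervals $J_k$ for $k\in\mathcal G(q)$. For $z\ge0$, define

$$
g(z):=s\cdot\operatorname{length}\bigl([0,z]\setminus E\bigr),\qquad \nu:=\frac{|\mathcal G(q)|+1/2}K .
$$

The set $E$ contains everything outside $[1,\lambda]$. Inside $[1,\lambda]$ it covers length at most $(2|\mathcal G(q)|+1)\Delta$. Hence $0\le g\le\frac12$ and $g\ge\bar g-\nu$. The right derivative $g'$ takes the values $0$ and $s$, and it equals $s$ only within $[1,\lambda]$.

We claim that every leader $a$ at an active time satisfies

$$
w_a-\tfrac12\le g(z)-zg'(z)+\nu.\tag{5}
$$

There are four cases. The first three use Lemma 1.

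- **Stage $0$.** The left side is negative, and $g=g'=0$ on $J_0$.
- **Top action.** The left side is $\frac12$. On $J_{K+1}$, $g$ is constant and equal to $g(\lambda)\ge\frac12-\nu$.
- **Harvest action in stage $k$.** The left side is $\bar g(z_k)$. Here $k\in\mathcal G(q)$, so on $J_k$ the function $g$ is constant and equal to $g(z_k)\ge\bar g(z_k)-\nu$.
- **Alarm.** The left side is $-s$. If $g'(z)=0$, the right side is nonnegative. Otherwise $z\in[1,\lambda]$, and the right side is at least $s(z-1)-sz=-s$.

**The potential.** Let $x_0$ be the last time with $\theta(x_0)\le\varepsilon$, so that $x_0\le A(x_0)+\varepsilon$. Suppose first that $x_0<1$. Then all of $[x_0,1]$ is active, and on this interval we define

$$
\Phi:=\frac A2+\theta\,g(Z/\theta).
$$

This function is continuous and piecewise linear in $x$. Since $\theta'=1-A'$, almost everywhere

$$
\Phi'=(g-zg')+A'\Bigl(\frac12-g+zg'\Bigr)+g'Z'\ \ge\ g-zg'.
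$$

The formula remains valid if $z$ rests at a kink of $g$, because then $Z'=z\theta'$ and the terms containing $g'$ cancel. The inequality uses $A',Z',g'\ge0$ and $g\le\frac12$.

We have $\Phi(x_0)\ge A(x_0)/2$, and (4) gives $\Phi(1)=A(1)/2$. Using $w_q\le1$ before $x_0$ and (5) afterwards,

$$
\int_0^1\Bigl(w_q-\frac12\Bigr)dx\le\frac{x_0}2+\Phi(1)-\Phi(x_0)+\nu\le\frac{A(1)+\varepsilon}2+\nu .
$$

If $x_0=1$, the same final bound holds, since the integral is at most $\frac12\le(A(1)+\varepsilon)/2$.

Finally, $U(q(1))\ge S_1(f)\ge A(1)/2-\varepsilon$. Thus $\operatorname{Val}(q)\le\frac12+\frac32\varepsilon+\nu$, and $1/(2K)\le\varepsilon/2$ completes the proof. ∎

### B.4 Proof of Corollary 1

Choose a rational $\varepsilon\in(0,1/8]$ so small that

$$
\frac{\kappa(\beta)/2-5\varepsilon}{\kappa'}-3\varepsilon>\frac12+3\varepsilon.\tag{6}
$$

Part (i) follows from Theorem 1, since the value of an explicit path is computable in polynomial time.

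For (ii), take $B=D$ and $\eta=\varepsilon$. Choose $T$ polynomial in $K$ and large enough that two conditions hold. Both $O(\cdot)$ terms in Proposition 1, with $k=2$, are at most $\varepsilon$. The algorithm's additive error is at most $\varepsilon T$.

On a YES instance, Proposition 1(a) gives $\mathrm{OPT}_T/T\ge\kappa(\beta)/2-5\varepsilon$. Let $\hat q$ be the path of the returned schedule. By Proposition 1(b), $\operatorname{Val}(\hat q^{\,\varepsilon})$ is at least the left side of (6). On a NO instance, it is at most the right side. Computing this value decides the source problem.

The last statement of the corollary follows from $\kappa(\beta)\to2$. ∎

### B.5 Nondegeneracy of the graph instance

The numbers $L_{a,0}$ of distinct actions outside stage $0$ differ by at least $\rho/(4K\ell\Gamma)=2\xi$. Their costs therefore differ by at least $2H\xi>\beta+1$, which exceeds every welfare difference. So their expected rewards $c_a+w_a$ are ordered as their costs are. These costs and rewards are all at least $2$. The null and cheap actions precede them, with cost–reward pairs $(0,0)$ and $(\varepsilon,\frac12)$.

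The zero contract uniquely incentivizes the null action, and $r/2$ uniquely incentivizes $f$. For the other actions, pay $zD/4$ on a single signal $v$, so that $y=ze_v$, and apply Lemma 1.

- If $z=3$, the top action is the unique best response.
- If $z=z_k-\Delta/2$, only stage $k$ can lead. When $v$ lies in clique $k$, only $h_v$ has positive tilt in that stage, so it is the unique best response. When $v$ lies in another clique, all harvest tilts in the stage are negative, so $d_k$ is the unique best response. ∎

## C Omitted proofs for Section 4

### C.1 Proof of Theorem 4(a)

Given a path, partition $[0,1]$ into intervals on which it is linear, and label each interval with an action that leads throughout it. The *labelled value* uses the welfare of the label in place of $w_q$. It is at most $\operatorname{Val}(q)$, with equality for a suitable partition and labelling.

Suppose two intervals carry the same label $a$, and no label between them has larger welfare. Replace the path from the start of the first to the end of the second by its chord, labelled $a$. The chord's slope lies in $[0,B]^m$. Action $a$ leads along it, because leading is defined by linear inequalities in $(x,q)$. The labelled value does not decrease, and the number of intervals drops.

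Repeat until no such pair remains. An action of maximum welfare now appears at most once. The label sequences before and after it have the same property and use at most $n-1$ actions. By induction, the whole sequence has length at most $2^n-1$.

For a fixed label sequence, maximizing the labelled value is a feasible, bounded linear program. Its variables are the breakpoints $(x_i,q(x_i))$ and an upper bound on the final rent. Its constraints order the breakpoints, bound the slopes, and make each label lead at both ends of its interval. The number of label sequences depends only on $n$, and the best of these programs gives an optimal path. ∎

### C.2 Proof of Theorem 4(b)

Use the staircase with $V=\{1,2\}$. Put $b_j:=2^{-j}\Delta/16$ and $\xi:=\rho b_K/8$. Stage $k\in[K]$ has one harvest action with zero tilt, and two alarms with tilts

$$
Y_2-17b_k\theta\qquad\text{and}\qquad b_k\theta/4-Y_2 .
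$$

This instance has four outcomes and $3K+3$ actions.

**A valuable path.** Let $X:=1-2\varepsilon\ge\frac34$ and $x_j:=X/z_j$ for $-1\le j\le K+1$. These times lie in $(X/3,1]$ and decrease with $j$.

Pay only on signals. Set $Y_1(x):=\min\{3x,X\}$. Let $Y_2$ interpolate linearly through $Y_2(0)=0$ and the points $Y_2(x_j)=b_j$, and keep it constant after $x_{-1}$. Consecutive times $x_j$ differ by at least $X\Delta/6$, so the slopes of $Y_2$ are below $1$. Also $Y_2\le\Delta/8$, so $Z$ satisfies the bounds in Proposition 2.

Suppose an alarm in stage $k$ leads at time $x>0$. Then $z\in J_k$, so $z<3$ and $x>X/3\ge\frac14$. It follows that $z=X/x+y_2$ with $0\le y_2\le\Delta/2$. Hence $z_{k-2}<X/x<z_{k+1}$, that is, $x_{k+1}<x<x_{k-2}$. Consequently

$$
b_k/2\le y_2\le4b_{k-2}=16b_k .
$$

Both alarm tilts are then negative, so the harvest action beats both alarms, a contradiction. Proposition 2 gives $\mathrm{OPT}\ge\kappa(\beta)/2-3\varepsilon$.

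**Each phase reaches few stages.** Suppose the harvest action of stage $k$ is near-leading. Lemma 1 and comparison with the two alarms give

$$
z\in J_k,\qquad b_k/8\le y_2\le18b_k.\tag{7}
$$

Within one phase of any path, $(Z,Y_2,\theta)$ is affine in $x$. So the points $(z,y_2)$ at the active times of that phase are collinear.

Suppose these points satisfy (7) for $15$ different stages. Let $k_1<k_2<k_3$ be the first, twelfth and fifteenth of them, so that $i:=k_2-k_1\ge11$ and $k_3-k_2\ge3$. The corresponding $z$-coordinates satisfy

$$
0<z^{(2)}-z^{(1)}<(i+2)\Delta,\qquad z^{(3)}-z^{(2)}>\Delta .
$$

The middle point is therefore a convex combination of the other two, with weight at least $1/(i+3)$ on the first. Comparing $y_2$-coordinates gives

$$
18\cdot2^{-i}\,b_{k_1}\ge\frac{b_{k_1}}{8(i+3)},\qquad\text{that is,}\qquad 2^i\le144(i+3).
$$

This is false for $i\ge11$. Each phase thus contributes at most $14$ stages to $\mathcal G(q)$. A path with at most $\varepsilon K/14$ phases has $|\mathcal G(q)|\le\varepsilon K$, and Proposition 3 bounds its value by $1/2+3\varepsilon$. ∎

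## D Open questions and future work

**(A) Few outcomes.** The reduction uses one signal per vertex. Is there a polynomial-time approximation scheme when the number of outcomes is fixed? By Theorem 4(b), its number of phases would have to grow with $n$.

**(B) Exact optima.** The worst-case number of phases lies between $\Omega(n)$ and $2^n-1$. A polynomial upper bound would place the exact decision problem in $\mathsf{NP}$.

**(C) Restricted payments.** The hard instances pay for outcomes that have no reward. Theorem 2 remains valid if payments may never exceed rewards, but we do not know the approximation threshold under that restriction.
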